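\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\parskip \medskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Rg}{\mathcal{R}}
\newcommand{\indic}[1]{\mathbf{1}_{\{#1\}}}

\begin{document}

\title{Two properties of stable snakes via Poisson sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the differential equation of Archer, Carrance and
M\'enard for the range and lifetime of the Brownian snake on a stable L\'evy
tree. Sampling the snake at Poisson times produces a branching Brownian motion,
and the equation follows by conditioning on the death of the first particle.
The same sampling gives a short proof that the snake and the height function
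have no common increase points.
\end{abstract}

\section{Introduction}

This note concerns Brownian motion indexed by the stable L\'evy tree of index
$\alpha\in(1,2)$, or \emph{stable snake}. The process belongs to the family of
L\'evy snakes studied by Duquesne and Le Gall \cite{DLG}, and Marzouk
\cite{Mar} obtained it as a scaling limit of discrete snakes. With applications
to random planar maps in view, Archer, Carrance and M\'enard \cite{ACM}
extended several properties of the Brownian snake to this setting. We show that
their main theorem on the range, and also their theorem on increase points,
reduce to short computations on a finite particle system.

We write $\N_x$ for the excursion measure of the snake started from $x$. Under
this measure, $\sigma$ is the lifetime, $(H_t)_{t\in[0,\sigma]}$ is the height
function, $Z_t$ is the label of the point visited at time $t$, and
$\Rg=\{Z_t:t\in[0,\sigma]\}$ is the range. Definitions are recalled in
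Section~\ref{sec:pre}. The first statement is \cite[Theorem 1.1]{ACM}, which
extends work of Delmas \cite{Del} on the Brownian case.

\begin{theorem}\label{thm:main}
Let $(a,b)\subsetneq\R$ and $\lambda\geq0$. The function
\[
v(x)=v_{\lambda,a,b}(x)=\N_x\big[1-\indic{\Rg\subset(a,b)}\,e^{-\lambda\sigma}\big],
\qquad x\in(a,b),
\]
is finite and of class $C^2$, and it satisfies
\begin{equation}\label{eq:ODE}
\begin{cases}
\frac12v''=v^\alpha-\lambda & \text{on }(a,b),\\
v(x)\to+\infty & \text{as $x$ tends to a finite endpoint of }(a,b),\\
v(x)\to\lambda^{1/\alpha} & \text{as $x$ tends to an infinite endpoint of }(a,b).
\end{cases}
\end{equation}
\end{theorem}

We have corrected two misprints in the statement of \cite{ACM}, where the
domain is written $(0,+\infty)$ and the two kinds of endpoint are interchanged.
The form above is the one used in \cite[Corollary 3.2]{ACM}. We also check in
Proposition~\ref{prop:unique} that \eqref{eq:ODE} characterises $v$.

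The proof in \cite{ACM} starts from the joint Laplace transform of $\sigma$ and
the exit local time $L_\sigma$. The special Markov property, a Poisson
decomposition of the path-valued snake and two first moment formulas give an
integral equation, which a Feynman--Kac computation turns into the ODE. The
identity $\{\Rg\subset(a,b)\}=\{L_\sigma=0\}$ then brings in the range. Another
route is to identify the snake with a superprocess \cite[Theorem 4.2.1]{DLG}
and to use the log-Laplace equations for occupation times or exit measures, as
in the work of Iscoe \cite{Is86,Is88} and Dynkin \cite{Dyn}.

Our proof uses none of these tools. We mark the tree at rate $q$, and ask
whether some \emph{mark} has its label outside the interval. The marks span a
Galton--Watson tree, and a first-step decomposition of this tree gives the ODE
\emph{exactly, for every finite $q$}. As $q\to\infty$ the marks become dense,
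and the theorem follows by monotone convergence. The hitting formula of
\cite[Theorem 1.2]{ACM} is proved along the way. The one structural result that
we quote is the law of the tree spanned by the marks
(Proposition~\ref{prop:GW}), which involves no labels. It is due to Duquesne
and Le Gall, and Duquesne and Winkel \cite{DW} showed that it can serve as a
definition of L\'evy trees.

The separate ingredients are classical, and our contribution is to combine them
for the snake. First-step equations for branching Brownian motion are familiar
from McKean \cite{McK}, and the maximal displacement of the critical process
was studied by Sawyer and Fleischman \cite{SF}. The leaf-colouring argument of
Lemma~\ref{lem:ODE} is a spatial version of one in \cite[Section 2.2]{DW}. The
idea of detecting the range through a large occupation time penalty is Iscoe's
\cite{Is88}. For the related Poissonisation of superprocesses, see \cite{FS}.

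\bigskip

We then turn to increase points. Call $s\in[0,\sigma)$ an \textbf{increase
point} of $(H,Z)$ if, for some $\varepsilon\in(0,\sigma-s]$, we have
$H_t\geq H_s$ and $Z_t\geq Z_s$ for all $t\in[s,s+\varepsilon]$. (The time
$\sigma$ must be excluded, since the condition would be empty there.) The next
statement is \cite[Theorem 1.4]{ACM}. Its Brownian counterpart is due to Le
Gall \cite[Lemma 2.2]{LG}.

\begin{theorem}\label{thm:inc}
For every $x\in\R$, the set of increase points of $(H,Z)$ is empty
$\N_x$-almost everywhere.
\end{theorem}

By scaling, the same holds under the normalised measure
$\N_x(\,\cdot\mid\sigma=1)$. The proof in \cite{ACM} combines a Williams
decomposition, absolute continuity relations for Bessel processes, H\"older
estimates and re-rooting. We replace these by a single first moment computation
on the marked tree, after which the theorem comes down to the convergence of
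$\sum_k k^{-2/(\alpha-1)}$. The idea of ruling out such points by examining the
subtrees along one ancestral line is also found in the covering arguments of
Bettinelli \cite{Bet} for the Brownian snake, and of Curien, Miermont and Riera
\cite[Section 4]{CMR} for stable looptrees.

\section{Prerequisites on stable snakes}\label{sec:pre}

\subsection{The tree and its labels}

Let $X$ be the spectrally positive L\'evy process with
$\mathbb E[e^{-\lambda X_t}]=e^{t\lambda^\alpha}$, and let $I$ be its running
infimum. Let $N$ be the It\^o measure of the excursions of $X-I$, for the local
time $-I$. The duration $\sigma$ of an excursion satisfies
\begin{equation}\label{eq:sigma}
N\big[1-e^{-\lambda\sigma}\big]=\lambda^{1/\alpha},\qquad\lambda\geq0.
\end{equation}
The \textbf{height function} $(H_t)_{t\in[0,\sigma]}$ of the excursion is
H\"older continuous; see \cite[Chapter 1]{DLG} for these facts. It codes the
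stable tree as follows. Write $m_{s,t}$ for the minimum of $H$ between $s$ and
$t$. Each time $t$ represents a point at height $H_t$, and the last common
ancestor of $s$ and $t$ is at height $m_{s,t}$. In particular, $s$ is an
ancestor of $t$ when $H_s=m_{s,t}$.

Under $\N_x$, the function $H$ is sampled from $N$ and, given $H$, the
\textbf{label process} $Z$ is the continuous Gaussian process with mean $x$ and
covariance $m_{s,t}$. In other words, the labels evolve as Brownian motion
along the branches, with independent increments on disjoint segments. Note that
$\N_x$ is obtained from $\N_0$ by adding $x$ to the labels, and that $\N_0$ is
invariant under $Z\mapsto-Z$. We write $\Pi_y$ for the law of a standard
Brownian motion $B$ started from $y$.

\subsection{Poisson marks}

Fix $q>0$. The \textbf{marks} are the points in $[0,\sigma]$ of a Poisson
process of rate $q$, independent of $(H,Z)$. We keep the notation $N$ and
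$\N_x$ on the enlarged space, and set
\[
\theta=q^{1/\alpha},\qquad c=\alpha\theta^{\alpha-1},\qquad
g(z)=\sum_{k\geq0}p_kz^k=z+\frac{(1-z)^\alpha}{\alpha}.
\]
Thus $p_0=1/\alpha$, $\sum_k kp_k=1$ and $c\theta=\alpha q$. By
\eqref{eq:sigma}, the event that there is at least one mark has measure
$\theta$. On this event the root and the marks span a finite ordered tree with
edge lengths. Its leaves, from left to right, are the marks in increasing
order.

\begin{proposition}[Theorem 3.2.1 of \cite{DLG}, stable case]\label{prop:GW}
Under $N$ conditioned on having at least one mark, the tree spanned by the
marks is the family tree of a continuous-time Galton--Watson process started
from one individual, with exponential lifetimes of rate $c$ and offspring
distribution $(p_k)_{k\geq0}$.
\end{proposition}

By the definition of $Z$, the labels turn this tree into a \textbf{branching
Brownian motion} started from $x$. The labels of the marks are the positions at
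which the childless particles die.

\section{Range and lifetime}\label{sec:range}

We begin with the first-step decomposition.

\begin{lemma}\label{lem:ODE}
Let $f:\R\to[0,q]$ be a Borel function, and set
\[
u(x)=\N_x\Big[1-\exp\Big(-\int_0^\sigma f(Z_t)\,dt\Big)\Big].
\]
Then $u$ is bounded and continuous on $\R$. On every open interval where $f$ is
continuous, $u$ is $C^2$ and $\frac12u''=u^\alpha-f$.
\end{lemma}

\begin{proof}
Independently colour each mark $t$ red with probability $f(Z_t)/q$. Given
$(H,Z)$, the number of red marks is Poisson with mean
$\int_0^\sigma f(Z_t)\,dt$. Hence $u(x)/\theta$ is the probability that the
branching Brownian motion started from $x$ has a red leaf. In particular
$0\leq u\leq\theta$.

Suppose that the first particle dies at position $y$. Either it is a leaf, or
it starts $k\geq1$ independent copies of the process from $y$. The conditional
probability of a red leaf is therefore
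\[
p_0\frac{f(y)}q+1-g\Big(1-\frac{u(y)}\theta\Big)=\frac{\phi(y)}\theta,
\qquad\text{where }\phi=u-\frac{u^\alpha-f}{c}.
\]
The position $y$ is that of a Brownian motion at an independent exponential
time of rate $c$, so
\[
u(x)=\sqrt{c/2}\int_\R e^{-\sqrt{2c}\,|x-y|}\,\phi(y)\,dy .
\]
As $\phi$ is bounded, $u$ is continuous. On an open interval where $f$ is
continuous, $\phi$ is then continuous too, and differentiating twice gives
$\frac12u''=c(u-\phi)=u^\alpha-f$.
\end{proof}

Let $w_q$ be the function $u$ associated with $f=q\mathbf 1_{(-\infty,0)}$,
that is,
\begin{equation}\label{eq:wq}
w_q(x)=\N_x(\text{some mark has a negative label}).
\end{equation}
In this case the equation can be integrated, and this will provide all of the
boundary values in \eqref{eq:ODE}.

\begin{lemma}\label{lem:hit}
For every $x>0$,
\[
\N_x(\min Z\leq0)=\N_x(\min Z<0)=\lim_{q\to\infty}w_q(x)=v_0(x),
\quad\text{where }
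v_0(x):=\Big(\frac{\alpha+1}{(\alpha-1)^2x^2}\Big)^{\frac1{\alpha-1}}.
\]
\end{lemma}

\begin{proof}
Given the marked tree, the label of the first mark is a non-degenerate Gaussian
variable with mean $x$. Hence $w=w_q$ is positive and $w(0)\geq\theta/2$. On
$(0,\infty)$ the function $w$ is bounded and satisfies $w''=2w^\alpha$. It is
therefore convex and decreasing, and both $w'$ and $w$ tend to $0$ at infinity.
The constant $(w')^2-\frac4{\alpha+1}w^{\alpha+1}$ must then be zero, which
integrates to
\[
w(x)^{-\frac{\alpha-1}2}=w(0)^{-\frac{\alpha-1}2}+\frac{\alpha-1}{\sqrt{\alpha+1}}\,x .
\]
Since $w_q(0)\to\infty$ as $q\to\infty$, we get $w_q(x)\to v_0(x)$.

By continuity, $Z$ spends a positive time in $(-\infty,0)$ if and only if
$\min Z<0$. Monotone convergence thus gives $w_q(x)\uparrow\N_x(\min Z<0)$.
Finally, $\N_x(\min Z\leq0)\leq\N_x(\min Z<\varepsilon)=v_0(x-\varepsilon)$ for
$0<\varepsilon<x$, and we let $\varepsilon\downarrow0$.
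\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{Boundary values.} Let $d(x)=\min(x-a,b-x)$. By Lemma~\ref{lem:hit},
translation and symmetry, $\N_x(\Rg\not\subset(a,b))$ lies between $v_0(d(x))$
and $2v_0(d(x))$. The integrand defining $v$ lies between the maximum and the
sum of $1-e^{-\lambda\sigma}$ and $\indic{\Rg\not\subset(a,b)}$. With
\eqref{eq:sigma}, this gives
\begin{equation}\label{eq:bounds}
\max\big(\lambda^{1/\alpha},v_0(d(x))\big)\leq v(x)\leq\lambda^{1/\alpha}+2v_0(d(x)).
\end{equation}
So $v$ is locally bounded. It has the stated limits because $d(x)\to0$ at a
finite endpoint and $d(x)\to\infty$ at an infinite one.

\textbf{The equation.} For $q>\lambda$, let $u_q$ be the function of
Lemma~\ref{lem:ODE} when $f$ equals $\lambda$ on the closure
$\overline{(a,b)}$ and equals $q$ elsewhere. If $Z$ leaves this closed set,
then it spends a positive time outside it. Hence, for $x\in(a,b)$ and as
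$q\uparrow\infty$,
\[
u_q(x)\uparrow\N_x\big[1-\indic{\Rg\subset\overline{(a,b)}}\,e^{-\lambda\sigma}\big]=v(x).
\]
The last equality holds because $\{\min Z=a\}$ and $\{\max Z=b\}$ are
$\N_x$-null by Lemma~\ref{lem:hit}.

Fix a compact interval $[a',b']\subset(a,b)$. Since
$\frac12u_q''=u_q^\alpha-\lambda$ on $(a,b)$, the function
\[
x\longmapsto u_q(x)-\int_{a'}^{b'}|x-y|\,\big(u_q(y)^\alpha-\lambda\big)\,dy
\]
is affine on $[a',b']$. By \eqref{eq:bounds} and bounded convergence, the same
is true with $v$ in place of $u_q$. This shows first that $v$ is continuous,
and then that $v$ is $C^2$ on $(a',b')$ with $\frac12v''=v^\alpha-\lambda$.
\end{proof}

For completeness we add the usual maximum principle argument for uniqueness. It
is not needed elsewhere.

\begin{proposition}\label{prop:unique}
The problem \eqref{eq:ODE} has only one non-negative $C^2$ solution.
\end{proposition}

\begin{proof}
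Translate so that $0\in(a,b)$, and let $u$ and $v$ be two solutions. For
$\kappa\in(0,1)$, the function $\tilde u(x)=\kappa^{2/(\alpha-1)}u(\kappa x)$
satisfies $\frac12\tilde u''\geq\tilde u^\alpha-\lambda$ on $(a,b)$. The
difference $\tilde u-v$ tends to $-\infty$ at a finite endpoint, and to a
non-positive limit at an infinite one. If it were positive somewhere, it would
have a positive maximum, at which
$0\geq\frac12(\tilde u-v)''\geq\tilde u^\alpha-v^\alpha>0$. Hence
$\tilde u\leq v$. Letting $\kappa\uparrow1$ gives $u\leq v$, and we conclude by
symmetry.
\end{proof}

\section{Increase points}\label{sec:inc}

To prove Theorem~\ref{thm:inc}, we look at an increase point $s$ from a
slightly later time $t$, and fix the value of $Z_t-Z_s$ up to an error $\eta$.
For $0<\eta<y$, let $A(y,\eta)$ be the closed set of times $t\in[0,\sigma]$ for
which there exists $s\in[0,t]$ with
\begin{equation}\label{eq:A}
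H_s=m_{s,t},\qquad Z_s\leq Z_t-y+\eta,\qquad \min_{[s,t]}Z\geq Z_t-y.
\end{equation}

\begin{lemma}\label{lem:key}
For all $x\in\R$ and $0<\eta<y$,
\[
\N_x\Big[\int_{A(y,\eta)}e^{-H_t}\,dt\Big]\leq\Big(\frac\eta y\Big)^{\frac2{\alpha-1}}.
\]
\end{lemma}

\begin{proof}
\textbf{Step 1.} We first relax \eqref{eq:A} to a condition on the marked tree.
Given a mark $t$ and $r\in[0,H_t]$, define $B_r$ so that the ancestor of $t$ at
distance $r$ from $t$ has label $Z_t-y+B_r$. Then $B_0=y$. Let $T$ be the
hitting time of $\eta$ by $B$, with $T=\infty$ if there is none. Call the mark
$t$ \textbf{good} if $T\leq H_t$ and if every mark $t'<t$ with
$H_t-m_{t',t}<T$ satisfies $Z_{t'}\geq Z_t-y$.

Every mark $t\in A(y,\eta)$ is good. Indeed, the time $s$ in \eqref{eq:A} is an
ancestor of $t$ with $B_{H_t-H_s}\leq\eta$, so $T\leq H_t-H_s$. A mark $t'$ as
above then has $m_{t',t}>H_s$. It therefore lies in $(s,t)$, and
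$Z_{t'}\geq Z_t-y$. Since the marks fall at rate $q$ given $(H,Z)$, we obtain
\begin{equation}\label{eq:good}
q\,\N_x\Big[\int_{A(y,\eta)}e^{-H_t}\,dt\Big]\leq
S:=\N_x\Big[\sum_{t\text{ good}}e^{-H_t}\Big].
\end{equation}

\textbf{Step 2.} We compute $S$ from Proposition~\ref{prop:GW} by summing over
lines of descent. Consider a line of $n+1$ particles issued from the root. Its
length $h$ and the distances $0<r_1<\dots<r_n<h$ from its tip to its branch
points have joint density $c^{n+1}e^{-ch}$. Given these, $B$ is a Brownian
motion on $[0,h]$ started from $y$, by time reversal. The last particle is a
leaf with probability $p_0$.

At the branch point at distance $r$, we sum over the number $k$ of children,
with weight $p_k$, and over the rank $i\in\{1,\dots,k\}$ of the child that
continues the line. If $r\geq T$, being good imposes nothing on the other
children, and the sum is $\sum_kkp_k=1$. If $r<T$, the $i-1$ subtrees on the
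left must have no leaf with label below $Z_t-y$. Given the labelled line, all
the subtrees are independent, and by \eqref{eq:wq} each of these $i-1$ has such
a leaf with probability $z=w_q(B_r)/\theta$. The sum is then
\[
\sum_{k\geq1}p_k\sum_{i=1}^k(1-z)^{i-1}=\frac{1-g(1-z)}z
=1-\frac{w_q(B_r)^{\alpha-1}}c .
\]
In both cases the branch point contributes the factor $1-V_r/c$, where
$V_r=w_q(B_r)^{\alpha-1}\indic{r<T}$. Recalling that the event of having a mark
has measure $\theta$, and that $\theta p_0c=q$, we get
\begin{align*}
S&=\theta p_0c\int_0^\infty dh\,e^{-h}\,\Pi_y\Big[\indic{T\leq h}\,e^{-ch}
\sum_{n\geq0}\frac1{n!}\Big(\int_0^h(c-V_r)\,dr\Big)^n\Big]\\
&=q\int_0^\infty dh\,e^{-h}\,\Pi_y\Big[\indic{T\leq h}\,e^{-\int_0^TV_r\,dr}\Big]
\;\leq\;q\,\Pi_y\Big[e^{-\int_0^TV_r\,dr}\Big].
\end{align*}

\textbf{Step 3.} Since $\frac12w_q''=w_q^{\alpha-1}w_q$ on $(0,\infty)$,
It\^o's formula shows that
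\[
w_q(B_{r\wedge T})\exp\Big(-\int_0^{r\wedge T}V_{r'}\,dr'\Big),\qquad r\geq0,
\]
is a bounded martingale under $\Pi_y$. As $T<\infty$ almost surely, the last
expectation in Step~2 equals $w_q(y)/w_q(\eta)$. (Identities of this kind are
used in \cite{LS} and \cite[Lemma 2.2]{HJRS} to study maximal displacements.)
By \eqref{eq:good}, the quantity in the lemma is at most $w_q(y)/w_q(\eta)$ for
every $q$. By Lemma~\ref{lem:hit}, this ratio tends to
$(\eta/y)^{2/(\alpha-1)}$ as $q\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inc}]
For $\delta>0$, let $E_\delta$ be the closed set of times $t\in[0,\sigma]$ for
which there exists $s\in[0,t]$ with
\[
H_s=m_{s,t}\qquad\text{and}\qquad Z_s=\min_{[s,t]}Z\leq Z_t-\delta .
\]
Fix an integer $n\geq1$ and put $\eta=\delta/n$. For such a pair $(s,t)$, there
is an integer $k>n$ with $(k-1)\eta\leq Z_t-Z_s<k\eta$, and then
$t\in A(k\eta,\eta)$. Lemma~\ref{lem:key} gives
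\[
\N_x\Big[\int_{E_\delta}e^{-H_t}\,dt\Big]\leq\sum_{k>n}k^{-\frac2{\alpha-1}}.
\]
The right-hand side tends to $0$ as $n\to\infty$, because $2/(\alpha-1)>1$.
Hence, $\N_x$-almost everywhere, $E_\delta$ has zero Lebesgue measure for every
rational $\delta>0$.

Moreover, $\N_x$-almost everywhere, $Z$ is constant on no non-trivial interval.
Otherwise two marks would share a label with positive measure, whereas the
leaves of the branching Brownian motion almost surely have distinct positions.

Now suppose that $s$ is an increase point, with $\varepsilon$ as in the
definition. As $Z$ is continuous and not constant on $[s,s+\varepsilon]$, there
is a rational $\delta>0$ such that $Z\geq Z_s+\delta$ on a non-trivial
subinterval of $[s,s+\varepsilon]$. This subinterval is contained in
$E_\delta$, which is a contradiction.
\end{proof}

\section*{Table of notation}

\begin{tabular}{p{2.6cm}p{11cm}}
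$N$, $\N_x$ & excursion measures of the tree and of the snake started from $x$\\
$\sigma$, $H$, $m_{s,t}$ & lifetime, height function, minimum of $H$ between $s$ and $t$\\
$Z$, $\Rg$ & label process and its range\\
$q$, $\theta$ & rate of the marks, measure $q^{1/\alpha}$ of having a mark\\
$c$, $(p_k)$, $g$ & death rate, offspring law and its generating function in the marked tree\\
$w_q$, $v_0$ & measure of having a mark with negative label, and its limit as $q\to\infty$\\
$\Pi_y$ & law of Brownian motion started from $y$
\end{tabular}

\end{document}
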